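\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\iop}{{\mathbf i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imaginary}{Im}
\renewcommand{\Re}{\real}
\renewcommand{\Im}{\imaginary}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
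\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Dispersion and the Iterated Logarithm]{Dispersion for Almost Periodic Schr\"odinger Operators and the Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove $\ell^1\to\ell^\infty$ decay at the rate $2^{\frac13\log^*t}\,t^{-1/3}$, where $\log^*$ is the iterated logarithm, for limit-periodic operators of Pastur--Tkachenko type and for small or subcritical analytic quasi-periodic operators with Diophantine frequency. We also show that this rate is attained in the Pastur--Tkachenko class. In particular, the rate $t^{-1/3}$ of periodic operators does not extend to that class.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
This paper concerns Jacobi matrices on $\ell^2(\bbZ)$,
\[
[H\psi](n)=a(n-1)\psi(n-1)+a(n)\psi(n+1)+V(n)\psi(n),
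\]
where $a>0$, $V$ is real, and $a$, $1/a$, $V$ are bounded. When $a\equiv1$, we have a Schr\"odinger operator and write $H=H_V$. We measure the dispersion of the evolution by
\[
\|e^{-\iop tH}\|_{1\to\infty}=\sup_{n,n'}|\langle e^{-\iop tH}\delta_{n'},\delta_n\rangle| .
\]

For $H_0$, this norm is $O(\langle t\rangle^{-1/3})$, where $\langle t\rangle=(1+t^2)^{1/2}$; see \cite{SK}. Mi and Zhao \cite{MZ} obtained decay for periodic potentials with an exponent that deteriorates with the period. Damanik, Fillman, and Young \cite{DFY} then proved that every periodic operator disperses at the free rate:
\begin{equation}\label{eq:free}
\|e^{-\iop tH}\|_{1\to\infty}\le M\langle t\rangle^{-1/3}.
\end{equation}
Half-line periodic operators are treated in \cite{SKW}.

It is natural to ask whether \eqref{eq:free} survives in the almost periodic classes that are spectrally closest to the periodic one. These are the following.
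\begin{enumerate}
\item[(PT)] The Pastur--Tkachenko class \cite{PT,Egorova}: there are $p_n$-periodic Jacobi matrices $H_n$, with $p_n\mid p_{n+1}$, such that $e^{bp_{n+1}}\|H-H_n\|\to0$ for every $b>0$.
\item[(QP1)] $H=H_V$ with $V(n)=f(\omega+n\alpha)$, where $\alpha\in\bbR^d$ is Diophantine (that is, $\dist(k\cdot\alpha,\bbZ)\ge c|k|^{-\tau}$ for $k\ne0$) and $f:\bbR^d/\bbZ^d\to\bbR$ is analytic and small in a strip. The smallness depends on $\alpha$ and the strip.
\item[(QP2)] $H=H_V$ with $V(n)=f(\omega+n\alpha)$, where $\alpha\in\bbR$ is Diophantine, $f$ is analytic, and every energy in the spectrum is subcritical in the sense of Avila \cite{Avila}. This includes the almost Mathieu operator, $f=2\lambda\cos2\pi(\cdot)$, for all $|\lambda|<1$.
\end{enumerate}
For (QP1), Bambusi and Zhao \cite{BZ} proved \eqref{eq:free} up to a factor $\exp(C(\log\log t)^2)$. For (PT), Black, Damanik, Fillman, and Young \cite{BDFY} recently proved it up to a factor $t^\eps$, for every $\eps>0$. For (QP2), Wang and Zhou \cite{WZ} found the sharp decay $t^{-1/2}$ of the diagonal matrix elements, but we know of no $\ell^1\to\ell^\infty$ estimate beyond small coupling. Generic limit-periodic operators do not disperse at all \cite{BDFY}.

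\subsection{Results}
Let $\log^*t$ be the number of times that $\log$ must be applied to $t$ to reach a value at most $1$. It grows more slowly than any fixed iterate of the logarithm. Put
\[
\Lambda(t)=2^{\frac13\log^*\langle t\rangle}.
\]

\begin{theorem}\label{thm:upper}
If $H$ belongs to {\rm(PT)}, {\rm(QP1)}, or {\rm(QP2)}, there is $M>0$ such that
\[
\|e^{-\iop tH}\|_{1\to\infty}\le M\Lambda(t)\langle t\rangle^{-1/3},\qquad t\in\bbR.
\]
\end{theorem}

The factor $\Lambda$ cannot be replaced by anything of smaller order.

\begin{theorem}\label{thm:lower}
There is a Schr\"odinger operator $H_V$ in {\rm(PT)} with
\[
\limsup_{t\to\infty}\frac{t^{1/3}}{\Lambda(t)}\|e^{-\iop tH_V}\|_{1\to\infty}>0.
\]
Moreover, for any $\varphi:\bbN\to(0,\infty)$ there are $p_n$-periodic potentials $V_n$, with $p_n\mid p_{n+1}$, and a uniform limit $V$ such that $\|V-V_n\|_\infty\le\varphi(p_{n+1})$ for all $n$ and \eqref{eq:free} fails for $H_V$.
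\end{theorem}

Theorem~\ref{thm:upper} follows from a statement about the geometry of $\Sigma=\sigma(H)$. By a \emph{gap} we mean a component $G$ of $\bbR\setminus\Sigma$, including the two unbounded ones, and we set $\gamma_G=\min\{|G|,1\}$. We say that the gaps are \emph{separated} if for every $\eps>0$ there is $c_\eps>0$ with
\begin{equation}\label{eq:sep}
\dist(G,G')\ge c_\eps\min\{\gamma_G,\gamma_{G'}\}^\eps,\qquad G\ne G'.
\end{equation}
Let $D(t)$ be the largest $n\ge0$ for which there are distinct bounded gaps $G_1,\dots,G_n$ with
\begin{equation}\label{eq:chain}
|G_1|\ge\dots\ge|G_n|\ge\langle t\rangle^{-1},\qquad \dist(G_i,G_{i+1})\le|G_i|^{1/7}\quad(1\le i<n).
\end{equation}
Let $\psi_\pm(\cdot,z)$ be the solutions of $H\psi=z\psi$ that are square summable at $\pm\infty$. Recall that $H$ is \emph{reflectionless} on $\Sigma$ if, for every $k$ and a.e.\ $x\in\Sigma$, the two ratios $\psi_\pm(k+1)/\psi_\pm(k)$ have complex conjugate values at $x+\iop0$.

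\begin{theorem}\label{thm:general}
If $H$ is reflectionless on its spectrum $\Sigma$ and the gaps are separated, then
\[
\|e^{-\iop tH}\|_{1\to\infty}\le M\,2^{D(t)/3}\langle t\rangle^{-1/3},\qquad t\in\bbR,
\]
where $M$ depends only on $\Sigma$.
\end{theorem}

\begin{remark}\mbox{\,}
\begin{enumerate}
\item If there are finitely many gaps, $D$ is bounded. So Theorem~\ref{thm:general} contains the main theorem of \cite{DFY}. In the quasi-periodic cases, $M$ does not depend on the phase $\omega$.
\item Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the optimal rate for the class (PT). We do not prove that $\Lambda$ is needed in (QP1) or (QP2). In particular, whether the almost Mathieu operator obeys \eqref{eq:free} is left open.
\item The loss has a simple source. An inflection point of the dispersion relation $E(k)$ contributes $(t|E'''|)^{-1/3}$ to the propagator. A small gap opened at that point replaces it by two inflection points, which may share a group velocity, and at which $|E'''|$ is four times as large. The total is multiplied by $2\cdot4^{-1/3}=2^{1/3}$. Each repetition requires exponentially smaller gaps, so about $\log^*t$ repetitions are visible at time $t$.
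\item We take from \cite{DFY} the idea of deducing the convexity of $\Theta'$ from the Herglotz representation of the Marchenko--Ostrovski mapping $\Theta$. Products over gaps as in Section~\ref{sec:MO} go back to Craig \cite{Craig} and were used for diagonal matrix elements in \cite{WZ}. For off-diagonal elements we rely on Sodin and Yuditskii \cite{SY}.
\end{enumerate}
\end{remark}

The usual small data argument (compare \cite{BZ,DFY,BDFY}) transfers the estimate to the discrete nonlinear Schr\"odinger equation.

\begin{corollary}\label{cor:NLS}
Let $H$ be as in Theorem~\ref{thm:upper} and let $\sigma>5$. There are $C,\delta>0$ such that every solution of $\iop\partial_t\psi=H\psi\pm|\psi|^{\sigma-1}\psi$ with $\|\psi(0)\|_1\le\delta$ satisfies $\|\psi(t)\|_\infty\le C\Lambda(t)\langle t\rangle^{-1/3}$ for all $t\in\bbR$.
\end{corollary}

Section~\ref{sec:MO} studies $\Theta$ and its inflection points when the gaps are separated. The upper bounds are proved in Section~\ref{sec:disp}. Section~\ref{sec:opt}, which is independent of the previous two, proves Theorem~\ref{thm:lower}.

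\section{The Marchenko--Ostrovski Mapping for Separated Gaps}\label{sec:MO}

Let $H$ be as in Theorem~\ref{thm:general}. Below, $\eps>0$ is arbitrarily small and may change from line to line, and implicit constants depend only on $\Sigma$ and $\eps$. The variable $x$ ranges over the convex hull of $\Sigma$, and $d_G(x)=\dist(x,G)$. We order the gaps by nonincreasing length and speak of \emph{earlier} and \emph{later} gaps. By \eqref{eq:sep}, for each fixed $b>0$,
\begin{equation}\label{eq:count}
\#\{G:\gamma_G\ge r\}\lesssim r^{-\eps},\qquad\sum_{\gamma_G\le r}\gamma_G^b\lesssim r^{b-\eps},\qquad 0<r\le1.
\end{equation}

If $x\in\Sigma$ and $r$ is small, all gaps meeting $(x-r,x+r)$ except the earliest have length $O(r^2)$, and hence total length $o(r)$. The earliest lies on one side of $x$. Thus $|\Sigma\cap(x-r,x+r)|\ge r/2$, so $\Sigma$ is homogeneous. In particular, $\Omega=\hat\bbC\setminus\Sigma$ is regular for the Dirichlet problem. Let $g$ be its Green function and let $L=g(\cdot,\infty)$. The Marchenko--Ostrovski mapping is the Herglotz function with imaginary part $L$:
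\begin{equation}\label{eq:Theta}
\Theta(z)=\mathrm{const}+\int\Big(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big)\,\rmd\mu(\lambda),\qquad\rmd\mu=\frac1\pi L(\lambda)\,\rmd\lambda .
\end{equation}
The measure $\mu$ lives on the gaps. For $x\notin\overline G$, put
\[
M_r(G,x)=\int_G\frac{\rmd\mu(\lambda)}{|\lambda-x|^r}.
\]

\begin{lemma}\label{lem:L}
Let $\gamma=\gamma_G$ and $d=d_G(x)$. If $G$ is bounded, then $L\lesssim\gamma^{1-\eps}$ on $G$. For every $G$ and $r=2,3,4$,
\[
X_r\lesssim M_r(G,x)\lesssim\gamma^{-\eps}X_r,\qquad\text{where}\quad X_r=\begin{cases}\gamma^2d^{-r},&d\ge\gamma,\\ \gamma^{1/2}d^{3/2-r},&d\le\gamma.\end{cases}
\]
\end{lemma}

\begin{proof}
The function $L$ is continuous, grows logarithmically, and is harmonic on $\bbC\setminus(\bbR\setminus G)$. For $G=(G^-,G^+)$ bounded and $\lambda\in G$, Poisson's formula in this domain reads
\[
L(\lambda)=\frac{\sqrt{(\lambda-G^-)(G^+-\lambda)}}\pi\int_{\bbR\setminus G}\frac{L(\xi)\,\rmd\xi}{|\xi-\lambda|\sqrt{(\xi-G^-)(\xi-G^+)}}.
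\]
The unbounded gaps contribute $\gtrsim1$ to the integral. The whole integral is $\lesssim\sum_{G'\ne G}\gamma_{G'}\dist(G,G')^{-2}\lesssim\gamma^{-\eps}$. For unbounded $G$, the formula holds with the factors involving the infinite endpoint deleted. In both cases,
\[
\sqrt{\gamma\dist(\lambda,\Sigma)}\lesssim L(\lambda)\lesssim\gamma^{-\eps}\sqrt{\gamma\dist(\lambda,\Sigma)}\qquad\text{for }\lambda\in G,\ \dist(\lambda,\Sigma)\le1.
\]
The assertions follow by integration.
\end{proof}

Next we factor the matrix elements $\cG_{nn'}(z)=\langle(H-z)^{-1}\delta_{n'},\delta_n\rangle$. We use three facts about homogeneous sets from \cite{SY}. First, harmonic measure for $\Omega$ is absolutely continuous. Second, a Jacobi matrix that is reflectionless on its homogeneous spectrum is purely absolutely continuous. Third \cite[Theorem~D]{SY}, suppose that $f$ is meromorphic on $\Omega$, that $\Im f(z)/\Im z>0$, and that the sum of $L$ over the finite poles of $f$ converges. Then $f$ has bounded characteristic and no singular inner factor. That is, $\log|f|$ is the harmonic extension of its boundary values, plus the Green functions of the poles, minus those of the zeros.

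\begin{proposition}\label{prop:factor}
Let $N=n-n'\ge0$. For a.e.\ $x\in\Sigma$,
\[
\cG_{nn'}(x+\iop0)=c\,e^{\iop N\Theta(x)}\prod_GA_G(x),
\]
where $c$ is a unimodular constant and $A_G$ is smooth and nonvanishing off $\overline G$. If $G$ is unbounded, $|A_G|=d_G^{-1/2}$. Uniformly in $n,n'$,
\begin{align}
|A_G|&\le(1+|G|/d_G)^{1/2},\quad|\log A_G|\lesssim\gamma_G^{1-\eps}/d_G&&\text{for bounded }G,\label{eq:A0}\\
|A_G'/A_G|&\lesssim\min\{\gamma_G^{1-\eps}d_G^{-2},\,d_G^{-1-\eps}\}&&\text{for all }G.\label{eq:A1}
\end{align}
\end{proposition}

\begin{proof}
Each $\cG_{kk}$ is purely imaginary a.e.\ on $\Sigma$. Its exponential Herglotz representation therefore gives \cite{Craig,SY}
\begin{equation}\label{eq:product}
\cG_{kk}(z)=\frac{-1}{\sqrt{(z-\min\Sigma)(z-\max\Sigma)}}\prod_{G\text{ bounded}}\frac{z-\lambda_G(k)}{\sqrt{(z-G^-)(z-G^+)}},\qquad\lambda_G(k)\in\overline G.
\end{equation}
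For $x\in\Sigma$, the modulus of the factor indexed by $G$ has the form $\exp\int_Gs(\xi)(\xi-x)^{-1}\rmd\xi$ with $|s|\le\frac12$. Now consider
\[
R=\frac{\cG_{nn'}^2}{\cG_{nn}\cG_{n'n'}}=\frac{\psi_+(n)}{\psi_-(n)}\cdot\frac{\psi_-(n')}{\psi_+(n')}=\prod_{k=n'}^{n-1}\frac{-\psi_+(k+1)}{\psi_+(k)}\cdot\frac{-\psi_-(k)}{\psi_-(k+1)}.
\]
The $2N$ factors on the right are Herglotz functions, each with a simple zero at infinity and at most one pole per gap. By Lemma~\ref{lem:L}, the third fact above applies to them. Also $|R|=1$ a.e.\ on $\Sigma$, since $H$ is reflectionless. The finite zeros and poles of $\psi_+(k)/\psi_-(k)$ in $\Omega$ are simple, and they are the points $\lambda_G(k)\in\Omega$. Hence
\[
\tfrac12\log|R|=-NL+u,\qquad u=\tfrac12\sum_G\pm g(\cdot,\lambda_G(n))+\tfrac12\sum_G\pm g(\cdot,\lambda_G(n')),
\]
for some choice of signs, where $g(\cdot,\lambda)=0$ if $\lambda\in\Sigma$.

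We claim that $u$ is bounded in $L^q(\rmd\xi/(1+\xi^2))$ for each $q<\infty$, uniformly in $n,n'$. Let $\lambda$ lie in a bounded gap $G$. The maximum principle gives $g(\xi,\lambda)\le L(\xi)+\log(\diam\Sigma/|\xi-\lambda|)$, so $g(\cdot,\lambda)$ is bounded in each of these spaces. In $\bbC_+$ it is the Poisson integral of its boundary values. So its $L^1$ norm is $\pi g(\iop,\lambda)$, which is $\lesssim L(\lambda)\lesssim\gamma_G^{1/2}$ by Harnack's inequality. By interpolation, its $L^q$ norm is at most a constant times a positive power of $\gamma_G$. The claim follows from \eqref{eq:count}.

Consequently, in $\bbC_+$,
\[
R^{1/2}=c\,e^{\iop N\Theta}\exp\Big(\frac1{\pi\iop}\int u(\xi)\Big(\frac1{\xi-z}-\frac\xi{1+\xi^2}\Big)\rmd\xi\Big),\qquad|c|=1 .
\]
Multiply by $(\cG_{nn}\cG_{n'n'})^{1/2}$ and collect the terms belonging to each gap. For bounded $G$, after absorbing constants into $c$, we get
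\[
\log A_G(x)=\int_G\frac{s(\xi)-\iop u(\xi)/\pi}{\xi-x}\,\rmd\xi,\qquad s\text{ real},\ |s|\le\tfrac12 .
\]
For unbounded $G$, $A_G$ is $d_G^{-1/2}$ times the corresponding part of the exponential. Now \eqref{eq:A0} and \eqref{eq:A1} follow from H\"older's inequality. Finally, by \eqref{eq:count}, a.e.\ $x\in\Sigma$ satisfies $d_G(x)\ge\gamma_G^{1/4}$ for all but finitely many $G$. At such points, boundary values may be taken term by term.
\end{proof}

Fix a large $t$, and call $G$ \emph{visible} if $\gamma_G\ge t^{-6}$. There are $O(t^\eps)$ visible gaps, at mutual distances $\gtrsim t^{-\eps}$. Their complement $\Sigma_t$ is a finite union of intervals, the \emph{bands}. Let $\mu_t$ be the restriction of $\mu$ to the visible gaps, and define $\Theta_t$ by \eqref{eq:Theta} with $\mu_t$ in place of $\mu$. In the interior of $\Sigma_t$, set
\[
F=\Theta_t'=\sum_GM_2(G,\cdot),\quad I=\tfrac16F''=\sum_GM_4(G,\cdot),\quad A=\prod_GA_G,\quad w=|A|\Big(\frac FI\Big)^{1/3},
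\]
where $G$ runs over visible gaps. Because of the unbounded gaps, $F\gtrsim1$ and $I\gtrsim1$. In particular, $F$ is convex on each band.

Choose $c_0\in(0,1)$ with $\dist(G,G')\ge4c_0\min\{\gamma_G,\gamma_{G'}\}^{3/5}$ for $G\ne G'$. Say that $G$ is \emph{near} $x$ if $d_G(x)\le c_0\gamma_G^{3/5}$, and \emph{far} from $x$ otherwise. Then, using Lemma~\ref{lem:L},
\begin{align}
G\text{ near }x&\implies M_4(G,x)\gtrsim1,\ \text{ and }d_{G'}(x)\gtrsim\gamma_G^\eps\text{ for all earlier }G',\label{eq:near}\\
G\text{ far from }x&\implies M_2(G,x)+M_3(G,x)\lesssim\gamma_G^{1/5-\eps}.\label{eq:far}
\end{align}

\begin{lemma}\label{lem:weight}
If no visible gap is near $x$, then $|A(x)|+F(x)\lesssim1$. Otherwise, let $G$ be the last visible gap near $x$, and write $\gamma=\gamma_G$, $d=d_G(x)$. Then
\[
|A(x)|+F(x)\lesssim\gamma^{-\eps}(1+\gamma/d)^{1/2},\qquad|A(x)|F(x)^{1/3}\lesssim\gamma^{-\eps}d^{1/6}M_4(G,x)^{1/3}.
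\]
Moreover, $\|A\|_{L^{3/2}(\Sigma_t)}\lesssim1$ and $\|\cG_{nn'}(\cdot+\iop0)\|_{L^{3/2}(\Sigma)}\lesssim1$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, \eqref{eq:A0}, and \eqref{eq:far}, the far gaps contribute a bounded factor to $A$ and a bounded term to $F$. The gaps earlier than $G$ lie at distance at least $d_0\gtrsim\gamma^\eps$ from $x$, so they contribute $O(d_0^{-2})$ to $F$. They also contribute a factor $O(d_0^{-2})$ to $|A|$, since they are disjoint and $1+|G'|/d_{G'}(x)=\exp\int_{G'}|\xi-x|^{-1}\rmd\xi$ for bounded $G'$. The gap $G$ itself is handled by \eqref{eq:A0} and Lemma~\ref{lem:L}. This gives the first bound.

For the second we need $(1+\gamma/d)^{2/3}\lesssim d^{1/6}M_4^{1/3}$. This follows from $M_4\gtrsim\gamma^{1/2}d^{-5/2}$ if $d\le\gamma$, and from $M_4\gtrsim\gamma^2d^{-4}\ge d^{-2/3}$ if $\gamma\le d\le\gamma^{3/5}$.

Integrating the first bound gives $\int|A|^{3/2}\lesssim1+\sum_G\gamma_G^{3/5-\eps}\lesssim1$. The same argument applies to the product over all gaps, as a.e.\ $x$ has only finitely many gaps near it.
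\end{proof}

The next result is the heart of the upper bound. It controls the total weight of the approximate inflection points of $\Theta_t$ that have a given slope.

\begin{proposition}\label{prop:tree}
Let $s\in\bbR$. Suppose that $X$ consists of at most one interior point from each band, and that
\begin{equation}\label{eq:active}
|F(x)-s|\le t^{-1/5},\qquad|F'(x)|\le t^{-1/5}
\end{equation}
for all $x\in X$. Then $\sum_{x\in X}w(x)\lesssim2^{D(t)/3}$.
\end{proposition}

\begin{proof}
Group the points of $X$ according to the last visible gap $G_0$ near them and the side of $G_0$ on which they lie. The points with no visible gap near them form one more group, for which we let $G_0$ be an unbounded gap. Fix a group $Y$, and abbreviate $\gamma_{G_i}$ to $\gamma_i$. By \eqref{eq:near} and Lemma~\ref{lem:weight}, for $x\in Y$,
\begin{equation}\label{eq:root}
M_4(G_0,x)\gtrsim1,\qquad w(x)\lesssim\gamma_0^{1/11}\big(M_4(G_0,x)/I(x)\big)^{1/3}.
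\end{equation}
By the choice of $c_0$, every visible gap in the convex hull of $Y$ is later than $G_0$. Hence it is far from all points of $Y$.

If $\#Y\ge2$, split $Y$ in two at the earliest visible gap in its convex hull, and repeat with each part. This produces a binary tree whose leaves are the points of $Y$. For $x\in Y$, let $Y=Y_1\supset\dots\supset Y_n$ be the sets split on the way to $x$, and let $G_1,\dots,G_n$ be the splitting gaps. Here $n=n(x)\ge0$, and $\sum_{x\in Y}2^{-n(x)}=1$. We will show that
\begin{equation}\label{eq:two}
n(x)\le D(t)+O(1),\qquad I(x)\gtrsim4^{n(x)}M_4(G_0,x).
\end{equation}
Together with \eqref{eq:root}, this gives
\[
\sum_{x\in Y}w(x)\lesssim\gamma_0^{1/11}\sum_{x\in Y}2^{-n(x)}2^{n(x)/3}\lesssim\gamma_0^{1/11}2^{D(t)/3},
\]
and the proposition follows by summing over the groups with \eqref{eq:count}.

\emph{Depth.} Let $y<y'$ be the extreme points of $Y_i$. We have
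\[
2t^{-1/5}\ge F'(y')-F'(y)=2\int\big((\lambda-y')^{-3}-(\lambda-y)^{-3}\big)\,\rmd\mu_t(\lambda).
\]
The integrand is positive outside $[y,y']$, and the unbounded gaps contribute $\gtrsim y'-y$. By \eqref{eq:far} and \eqref{eq:count}, the gaps inside contribute $O(\gamma_i^{1/6})$. So $\diam Y_i\lesssim\gamma_i^{1/6}+t^{-1/5}$.

If $\gamma_i<t^{-1/15}$, then $\diam Y_i\lesssim t^{-1/90}$, so the hull of $Y_i$ contains no second visible gap, and $i=n$. Call $i$ \emph{regular} if $t^{-1/15}\le\gamma_i\le\gamma_*$, where $\gamma_*$ is a small constant. All but $O(1)$ indices are regular, and for regular $i$,
\begin{equation}\label{eq:diam}
\diam Y_i\lesssim\gamma_i^{1/6}.
\end{equation}
For small $\gamma_*$, the gaps with regular index thus satisfy \eqref{eq:chain}. This proves the first half of \eqref{eq:two}.

\emph{Growth.} Let $i$ be regular. Pick $x'\in Y_i$ on the other side of $G_i$ from $x$, and put $r=x'-x$, so that $\gamma_i\le|r|\lesssim\gamma_i^{1/6}$. A direct computation gives
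\begin{equation}\label{eq:identity}
\frac{F(x')-F(x)-rF'(x)}{r^2}=\int q(q+2)\,\frac{\rmd\mu_t(\lambda)}{(\lambda-x)^4},\qquad q=\frac{\lambda-x}{\lambda-x'}.
\end{equation}
Since $t^{-1/5}\le\gamma_i^3$, the left side is $O(\gamma_i)$ by \eqref{eq:active}. We bound the right side from below, one gap at a time.
\begin{itemize}
\item On $G_i$, we use $q(q+2)\ge-1$.
\item On $G_j$ with $0\le j<i$, \eqref{eq:sep} gives $|\lambda-x'|\gtrsim\gamma_i^{1/42}$. So $q(q+2)=3+O(\gamma_i^{1/7})$.
\item On the other gaps not between $x$ and $x'$, we have $q>0$.
\item Between $x$ and $x'$, $q(q+2)$ is negative only if $|\lambda-x'|>|r|/3$, so $q(q+2)\ge-6|\lambda-x|/|r|$. By \eqref{eq:sep} and \eqref{eq:diam}, the gaps $G\ne G_i$ lying there have $\gamma_G\lesssim\gamma_i^{12}$. By \eqref{eq:far} and \eqref{eq:count}, they contribute at least $-6|r|^{-1}\sum_GM_3(G,x)\ge-C\gamma_i$.
\end{itemize}
Let $S_i=\sum_{j=0}^iM_4(G_j,x)$. We have shown that $M_4(G_i,x)\ge(3-C\gamma_i^{1/7})S_{i-1}-C\gamma_i$. As $S_{i-1}\gtrsim1$, this yields
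\[
S_i\ge(4-C\gamma_i^{1/7})S_{i-1}
\]
for regular $i$. For the remaining indices we use $S_i\ge S_{i-1}$. Since $\sum_G\gamma_G^{1/7}<\infty$, we obtain $I(x)\ge S_n\gtrsim4^nS_0$, which completes \eqref{eq:two}.
\end{proof}

\section{Dispersion for Almost Periodic Operators}\label{sec:disp}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By unitarity and symmetry, we may assume that $t$ is large and positive and that $N=n-n'\ge0$. If $N>Ct$ with $C$ large, the power series of the exponential gives $|\langle e^{-\iop tH}\delta_{n'},\delta_n\rangle|\lesssim e^{-t}$. So assume $N\lesssim t$. The spectrum is absolutely continuous, and hence
\[
\langle e^{-\iop tH}\delta_{n'},\delta_n\rangle=\frac1\pi\int_\Sigma e^{-\iop tx}\Im\cG_{nn'}(x+\iop0)\,\rmd x .
\]
Let $Z$ be the union of the sets $\{d_G\le\gamma_G^{1/4}\}$ over the invisible gaps. Then $|Z|\lesssim t^{-3/2+\eps}$. By Lemma~\ref{lem:weight} and H\"older's inequality, the integrals of $|A|$ and $|\cG_{nn'}|$ over $Z$ are $O(t^{-1/2+\eps})$. On $\Sigma\setminus Z=\Sigma_t\setminus Z$, Lemma~\ref{lem:L} and \eqref{eq:A0} give
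\[
N|\Theta-\Theta_t|+\sum_{G\text{ invisible}}|\log A_G|\lesssim t^{-4}.
\]
By Proposition~\ref{prop:factor}, it therefore suffices to estimate
\[
\int_{\Sigma_t}e^{\iop\phi}A\,\rmd x,\qquad\phi(x)=N\Theta_t(x)\pm tx .
\]
Here $\phi'=NF\pm t$ is convex on each band, so it has at most two intervals of monotonicity there, and $\phi'''=6NI$. We use the van der Corput estimates of Lemma~\ref{lem:vdC}. As there are $O(t^\eps)$ bands, any contribution of size $t^{-1/3-c}$ per band, with $c>0$ fixed, is negligible. By \eqref{eq:A1}, on any subinterval of a band at distance at least $t^{-6}$ from its ends,
\begin{equation}\label{eq:var}
\sup|A|+\int|A'|\lesssim t^\eps\sup|A| .
\end{equation}

\emph{Collars.} The collar of a visible gap $G$ is the part of $\Sigma_t$ where $d_G\le r_G:=\min\{t^{-1/50},c_0\gamma_G^{3/5}\}$. All other visible gaps are at distance $\gtrsim t^{-\eps}$ from it, so $G$ is the last visible gap near any of its points. By Lemma~\ref{lem:weight}, on the collar,
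\[
|A|\lesssim t^\eps d_G^{-1/2},\qquad w\lesssim t^{\eps-1/300}.
\]
The part where $d_G\le1/t$ contributes $O(t^{-1/2+\eps})$. Divide the rest into $O(\log t)$ intervals on which $d_G$ varies by at most a factor of two. On each of them, $F$ and $I$ vary by bounded factors. If $|\phi'|\ge t/2$ throughout such an interval, the first derivative estimate gives $O(t^{-1/2+\eps})$. Otherwise $N\gtrsim t/F$ on it, and the third derivative estimate gives $O(t^{-1/3+\eps}\sup w)$. So the collars are negligible.

\emph{Away from the collars.} What remains of a band $B$ is an interval $B'$ on which $\gamma_G/d_G\lesssim t^{1/50}$ for all visible $G$. By Lemma~\ref{lem:weight} and \eqref{eq:var}, both $F$ and $\sup|A|+\int|A'|$ are at most $t^{1/50}$ on $B'$. If the sign in $\phi$ is $+$, or if $N\le t^{24/25}$, then $|\phi'|\ge t/2$ and $B'$ is negligible.

In the remaining case put $s=t/N$, so that $\phi'=N(F-s)$ and $\phi''=NF'$. Let $B''$ be the set of points of $\overline{B'}$ that satisfy \eqref{eq:active}. Since $F$ is convex, $B'\setminus B''$ splits into boundedly many intervals, on each of which $|\phi'|\ge t^{19/25}$ or $|\phi''|\ge t^{19/25}$. These contribute $O(t^{1/50-19/50})=O(t^{-9/25})$, which is negligible.

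Finally, $B''$ consists of at most two intervals. As $F''\gtrsim1$, its convex hull has length $O(t^{-1/5})$. Over this hull, \eqref{eq:A1} gives
\[
\int|A'/A|\lesssim\sum_G\gamma_G^{1-\eps}\big(\gamma_G^{-3/5}+t^{1/25-1/5}\big)\lesssim1 .
\]
If $B''\ne\emptyset$, let $x_B$ minimize $I$ on $B''$. Then $\sup|A|+\int|A'|\lesssim|A(x_B)|$ on $B''$, and $N=t/s\gtrsim t/F(x_B)$. The third derivative estimate gives
\[
\Big|\int_{B''}e^{\iop\phi}A\,\rmd x\Big|\lesssim t^{-1/3}w(x_B).
\]
Proposition~\ref{prop:tree}, applied to $X=\{x_B\}$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We check that $H$ is reflectionless on $\Sigma$ and that, for some $\tau>0$,
\begin{equation}\label{eq:logsep}
\dist(G,G')\gtrsim\big(\log(2/\min\{\gamma_G,\gamma_{G'}\})\big)^{-\tau},\qquad G\ne G'.
\end{equation}
This suffices. Indeed, \eqref{eq:logsep} implies \eqref{eq:sep}. For a chain \eqref{eq:chain}, the numbers $y_i=\log(2/\gamma_{G_i})/(14\tau)$ satisfy $y_{i+1}\gtrsim e^{2y_i}$, so $y_{i+1}\ge e^{y_i}$ for all but $O(1)$ indices. Hence $D(t)\le\log^*\langle t\rangle+O(1)$.

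Let $\mathsf N$ be the integrated density of states. It takes distinct values on distinct gaps. In the quasi-periodic cases, its value on a gap is $k\cdot\alpha$ modulo $1$ for some $k\in\bbZ^d$, with $k=0$ for the unbounded gaps. It is known that $\mathsf N$ is $\frac12$-H\"older continuous and that the gap with label $k\neq0$ has length at most $Ce^{-c|k|^b}$ for some $b,c>0$. See \cite{HA} and \cite[Theorem~1.2]{LYZZ} for (QP1), and \cite[Corollary~6.2 and Proposition~7.1]{LYZZ} for (QP2). Together with the Diophantine condition, these facts give \eqref{eq:logsep}.

For (PT), we may assume $p_n\to\infty$, since otherwise $H$ is periodic. Put $e_n=\|H-H_n\|$, and let $\mathsf N_n$ and $\Delta_n$ be the integrated density of states and the discriminant of $H_n$. Then $\mathsf N_n(x-e_n)\le\mathsf N(x)\le\mathsf N_n(x+e_n)$, and the same holds with $\mathsf N$ and $\mathsf N_n$ interchanged. On the spectrum of $H_n$ we have $\Delta_n=\pm2\cos(\pi p_n\mathsf N_n)$, and $|\Delta_n'|$ is at most exponential in $p_n$. So $\mathsf N_n(x+r)-\mathsf N_n(x)\le C^{p_n}r^{1/2}$. Given a small $r$, choose $n$ with $C^{p_n}\le r^{-1/4}<C^{p_{n+1}}$. Then $e_n\le r$, and it follows that $\mathsf N$ is $\frac14$-H\"older continuous. Next choose $n$ with $p_n\le\log(2/r)<p_{n+1}$, so that $e_n<r/2$. The midpoint of any bounded gap of length at least $r$ lies in a gap of $H_n$, and $\mathsf N=\mathsf N_n\in p_n^{-1}\bbZ$ there. So the values of $\mathsf N$ on two gaps with $\gamma_G,\gamma_{G'}\ge r$ differ by at least $1/\log(2/r)$. This gives \eqref{eq:logsep} with $\tau=4$.

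In all three classes the Lyapunov exponent vanishes on $\Sigma$. For (QP2) this is part of the definition. For (PT) and (QP1) the spectrum is purely absolutely continuous (see \cite{PT,Egorova} and \cite{Eliasson,BZ}), so the exponent vanishes on a dense subset of $\Sigma$. It is continuous by the Thouless formula and the H\"older continuity of $\mathsf N$. By Kotani theory, almost every operator in the hull of $H$ then has $\Sigma$ as an essential support of its absolutely continuous spectrum on the right half-line. By Remling's theorem \cite{Remling}, all right limits of such an operator are reflectionless on $\Sigma$, and $H$ is one of them. (For (PT), see also \cite{Solis}.)
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NLS}]
Let $t\ge0$ and $b(t)=\Lambda(t)\langle t\rangle^{-1/3}$. The $\ell^2$ norm is conserved, so $\||\psi|^\sigma\|_1\le\delta^2\|\psi\|_\infty^{\sigma-2}$. Since $\sigma>5$ and $\Lambda$ is nondecreasing, $\int_0^tb(t-s)b(s)^{\sigma-2}\rmd s\lesssim b(t)$. By Duhamel's formula, $K(t)=\sup_{0\le s\le t}\|\psi(s)\|_\infty/b(s)$ satisfies $K\lesssim\delta+\delta^2K^{\sigma-2}$. For small $\delta$, a continuity argument gives $K\lesssim\delta$. Negative times are the same.
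\end{proof}

\section{Optimality of the Iterated Logarithm}\label{sec:opt}

In this section $a\equiv1$. Let $V$ be $p$-periodic with discriminant $\Delta$, and normalize $\Theta$ so that $\Theta(\Sigma)=[-\pi,0]$. Its inverse $E=E_V$ is increasing on $(-\pi,0)\setminus\frac\pi p\bbZ$ and satisfies $\Delta(E(k))=2\cos pk$. Extend $E$ to an even $2\pi$-periodic function. The Floquet operator $h(k)=e^{-\iop kn}H_Ve^{\iop kn}$, acting on $p$-periodic sequences, has the eigenvalues $E(k+2\pi j/p)$, $0\le j<p$.

Write $\av$ for the mean of a periodic sequence. Let $u_k$ be an eigenvector of $h(k)$ for $E(k)$ with $\av|u_k|^2=1$, let $\Pi(k)$ be the eigenprojection, and put $\psi_k(n)=e^{\iop kn}u_k(n)$. We will perturb $V$ by the real sequences
\[
W_k=2\Re(\psi_k^2)/\av|\psi_k|^4,\qquad\|W_k\|_\infty\le2p.
\]

A \emph{configuration} consists of a $p$-periodic $V$ with $\|V\|_\infty\le1$, numbers $0<\varrho\le e^{-p}$ and $1\le v\le3$, and a nonempty set $T\subset(-\pi,0)$ with $\#T\le p$, such that the following hold with
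\[
P:=p\lceil\exp(\log^2\varrho)\rceil .
\]
\begin{enumerate}
\item[(C1)] $T\subset\frac\pi P(\bbZ+\frac12)$.
\item[(C2)] For $\theta,\theta'\in T$, the sum $\theta+\theta'$ has distance at least $\varrho$ from $\frac\pi p\bbZ$. So does $\theta-\theta'$ if $\theta\ne\theta'$.
\item[(C3)] $E'(\theta)=v$, $E''(\theta)=0$, and $E'''(\theta)\le-1$ for $\theta\in T$.
\end{enumerate}
All asymptotic notation below refers to $p\to\infty$ and is uniform over configurations. Constants are absolute. The choice of $P$ ensures that $C^p\varrho^{-C}=P^{o(1)}$.

Since $|\Delta'|\le C^p$ on $[-3,3]$, any $x$ in this interval satisfies
\begin{equation}\label{eq:apriori}
|x-E(k)|\ge C^{-p}|\Delta(x)-2\cos pk| .
\end{equation}
Let $\theta\in T$. Applying \eqref{eq:apriori} at the band edges and using (C2), we see that $E(\theta)$ is at distance at least $P^{-o(1)}$ from the other eigenvalues of $h(\theta)$. Hence $E$ and $\Pi$ are analytic and bounded on discs of radius $P^{-o(1)}$ about $\pm\theta$. Their derivatives of any fixed order are $O(P^{o(1)})$ within distance $10/P$ of these points.

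We first show how to double the number of inflection points.

\begin{proposition}\label{prop:double}
Take a configuration with $p$ large, and let $0<\beta\le e^{-P^2}$. Put $\tilde p=2P$ and $\tilde\varrho=\beta^{12}$, and define $\tilde P$ accordingly. There are a $\tilde p$-periodic $\tilde V$, a number $\tilde v$, and a set $\tilde T=\{\theta^\pm:\theta\in T\}$ of $2\,\#T$ points that satisfy {\rm(C1)--(C3)}, with
\[
\|\tilde V-V\|_\infty\le\beta^{1/2},\qquad|\tilde v-v|\le\beta,\qquad E_{\tilde V}'''(\theta^\pm)=4E_V'''(\theta)+O(\beta).
\]
\end{proposition}

\begin{proof}
We open a gap at each $\theta\in T$. Four larger auxiliary gaps around $\theta$ let us prescribe the positions and velocities of the new inflection points. The parameters are $y_{\theta,j}\in[\frac12,\frac32]$, for $\theta\in T$ and $j\in\{0,\pm\frac12,\pm\frac32\}$, and all estimates are uniform in them. Sums over $j$ run over $j\ne0$.

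\emph{Step 1: the auxiliary gaps.} Put $\theta_j=\theta+j\pi/P\in\frac\pi P\bbZ$ and
\[
V_1=V+W,\qquad W=\beta\sum_{\theta\in T}\sum_j\sqrt{y_{\theta,j}}\,W_{\theta_j}.
\]
Then $V_1$ is $P$-periodic. We claim that $E_1=E_{V_1}$ is analytic within distance $1/(10P)$ of each $\theta\in T$, and that there
\begin{equation}\label{eq:E1}
E_1(\theta+\zeta)=E(\theta+\zeta)+\frac{\beta^2}{2v}\sum_j\frac{y_{\theta,j}}{\zeta-j\pi/P}+O(\beta^2P^{o(1)}).
\end{equation}

Let $h_P(k)$ be the Floquet operator of $V$ on $P$-periodic sequences. The eigenvalues of $h_P(\theta)$ are the values of $E$ on $\frac\pi P(\bbZ+\frac12)\cap(-\pi,0)$. So $E(\theta)$ is simple and at distance at least $3/P$ from the others. For complex $k=\theta+\zeta$ with $|\zeta|\le1/(10P)$, we have $\|h_P(k)-h_P(\theta)\|\le1/(4P)$. Analytic perturbation theory \cite[Chapter~II]{Kato} now expands $E_1(k)$ to second order in $W$, with remainder $O(P^2\|W\|_\infty^3)$.

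The $P$-periodic sequences split into orthogonal blocks $e^{\iop qn}\cdot\{p\text{-periodic}\}$, with $q\in\frac{2\pi}P\bbZ$ taken modulo $\frac{2\pi}p$. On block $q$, $h_P(k)$ acts as $h(k+q)$. Write $W_{\theta'_j}=e^{2\iop\theta_j'n}f+e^{-2\iop\theta_j'n}\bar f$, where $f=u_{\theta_j'}^2/\av|u_{\theta'_j}|^4$. This maps block $0$ into the blocks $\pm2\theta_j'$. By (C2), these $8\,\#T$ blocks are distinct and nonzero. So the first order term vanishes, and the second order term is the sum over $\theta'\in T$ and $j$ of $\beta^2y_{\theta',j}$ times
\[
\tr\big[\Pi(k)\bar f\,(E(k)-h(k+2\theta_j'))^{-1}f\big]+\tr\big[\Pi(k)f\,(E(k)-h(k-2\theta_j'))^{-1}\bar f\big].
\]
We have $|\cos p\theta-\cos p(\theta\pm2\theta')|=2|\sin p\theta'\sin p(\theta\pm\theta')|$. By \eqref{eq:apriori} and (C2), all the resolvents are therefore $O(P^{o(1)})$, except for the second one when $\theta'=\theta$. That trace equals
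\[
\frac{\tr[\Pi(k)f\,\Pi(k-2\theta_j)\bar f]}{E(k)-E(2\theta_j-k)}+O(P^{o(1)}).
\]
The numerator is $1$ at $k=\theta_j$, because we may take $u_{-\theta_j}=\overline{u_{\theta_j}}$. Hence it is $1+O(P^{-1+o(1)})$. The denominator is $2v(k-\theta_j)(1+O(P^{-1+o(1)}))$. Since $|k-\theta_j|\asymp1/P$, this proves \eqref{eq:E1}.

\emph{Step 2: the targets.} Let $\cT[f]$ denote the cubic Taylor polynomial of $f$ at $0$. Set
\[
f_\theta(\zeta)=E'(\theta+\zeta)-\frac{\beta^2}{2v}\sum_j(\zeta-j\pi/P)^{-2}.
\]
By (C3) and the symmetry $j\mapsto-j$,
\[
\cT[f_\theta]=\tilde v-b_\theta\zeta^2(1+2\sigma_\theta\zeta).
\]
Here $\tilde v=v+O(\beta^2P^2)$ does not depend on $\theta$, $b_\theta=-\frac12E'''(\theta)+O(\beta^2P^4)\ge\frac13$, and $b_\theta,|\sigma_\theta|\le P^{o(1)}$.

Put $\delta=\beta^3$. Choose numbers $\kappa_\theta^\pm$ such that
\[
\theta^\pm:=\theta+\kappa_\theta^\pm\in\tfrac\pi{\tilde P}(\bbZ+\tfrac12),\qquad\kappa_\theta^+\in[\delta,2\delta],\qquad\big|1/\kappa_\theta^++1/\kappa_\theta^--\sigma_\theta\big|\le\delta,
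\]
and such that the $2\,\#T$ numbers $|\kappa_\theta^\pm|$ are pairwise at least $\delta^4=\tilde\varrho$ apart. This can be done one number at a time: each may be taken from an interval of length $\gtrsim\delta^3$, and the grid spacing is less than $\delta^4$. Since $T\subset\frac\pi{\tilde p}\bbZ$, the set $\tilde T$ satisfies (C1) and (C2).

We now suppress the subscript $\theta$ and define
\[
\eta=(2b/\tilde v)^{1/2}|\kappa^+\kappa^-|,\qquad\zeta^\pm=\pm\sqrt{(\kappa^\pm)^2+\eta^2},\qquad\tau(\zeta)=\tilde v\,(1-\eta^2/\zeta^2)^{-1/2}.
\]
Thus $\delta^2\lesssim\eta\le\delta^2P^{o(1)}$. Let $\cH[f]$ be the cubic polynomial that agrees with $f$ and $f'$ at $\zeta^+$ and $\zeta^-$. With $\sigma=1/\zeta^++1/\zeta^-=\sigma_\theta+O(\delta P^{o(1)})$, one checks that
\begin{align*}
\cH[\zeta^{-2}]&=\zeta^{-2}\big(1-(1-\zeta/\zeta^+)^2(1-\zeta/\zeta^-)^2(1+2\sigma\zeta)\big)\\
&=(\zeta^+\zeta^-)^{-2}\big(-\zeta^2(1+2\sigma\zeta)+O(\delta^2P^{o(1)})\big),
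\end{align*}
where errors in polynomials are measured coefficientwise. Within distance $\delta/2$ of $\zeta^\pm$ we have $\tau=\tilde v+\tilde v\eta^2/(2\zeta^2)+O(\delta^4P^{o(1)})$. By scaling, this error contributes $O(\delta P^{o(1)})$ to $\cH[\tau]$. Therefore
\begin{equation}\label{eq:target}
\cH[\tau]=\cT[f_\theta]+O(\delta P^{o(1)}).
\end{equation}

\emph{Step 3: period doubling.} Let
\[
\tilde V=V_1+U,\qquad U=v\sum_{\theta\in T}\eta_\theta\,y_{\theta,0}W_\theta .
\]
By (C1), $\tilde V$ is $2P$-periodic, and $\|U\|_\infty\le\delta^2P^{o(1)}$. Fix $\theta\in T$, and write $\tilde E=E_{\tilde V}$. At $E_1(\theta+\xi)$, the discriminant of $V_1$ for the period $2P$ equals $-2\cos2P\xi$. The discriminant $\tilde\Delta$ of $\tilde V$ differs from it by $O(\delta^2e^{CP})$. Since $\cos\sqrt s$ is univalent for $|s|\le1$, we can write
\[
\tilde\Delta(E_1(\theta+\xi))=-2\cos\big(2P\sqrt{Q(\xi)}\big),\qquad Q(\xi)=\xi^2+O(\delta^2e^{CP}),\qquad|\xi|\le\tfrac1{10P},
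\]
with $Q$ analytic and real on the real axis.

The function $Q$ has a unique critical point near $0$. Critical values of a discriminant have modulus at least $2$, so the critical value of $Q$ is $-\hat\eta^2$ for some $\hat\eta\ge0$. Hence $Q(\xi)=\zeta(\xi)^2-\hat\eta^2$, where $\zeta(\xi)=\xi+O(\delta^2e^{CP})$ is analytic for $|\xi|\le1/(20P)$. Invert this map and put
\begin{equation}\label{eq:calE}
\cE(\zeta)=E_1(\theta+\xi(\zeta))=E_1(\theta+\zeta)+O(\delta^2e^{CP}),\qquad|\zeta|\le\tfrac1{30P}.
\end{equation}
The function $\tilde E$ is increasing, it is within $\|U\|_\infty$ of $E_1$, and $\tilde\Delta(\tilde E(\theta+\kappa))=-2\cos2P\kappa$. It follows that
\begin{equation}\label{eq:normal}
\tilde E(\theta+\kappa)=\cE\big(\sgn(\kappa)\sqrt{\kappa^2+\hat\eta^2}\big),\qquad0<|\kappa|\le\tfrac1{40P}.
\end{equation}
Both $\cE$ and $\hat\eta$ depend continuously on the parameters.

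By \eqref{eq:normal}, the gap at $\theta$ has length $\cE(\hat\eta)-\cE(-\hat\eta)=2v\hat\eta(1+o(1))$. Its edges arise from the splitting of the double eigenvalue $E_1(\theta)$ of the $2P$-periodic Floquet problem for $V_1$. This eigenvalue is at distance $\gtrsim1/P$ from the others. Its eigenspace is spanned by a Bloch solution $\psi$ for $V_1$ and by $\overline\psi$, where $\psi=\psi_\theta+O(\beta P^2)$ in mean square. By degenerate perturbation theory, the gap has length $2|\av(U\overline\psi{}^{\,2})|+O(P\|U\|_\infty^2)$. By (C2), $\av(W_{\theta'}\overline{\psi_\theta}{}^{2})$ is $1$ if $\theta'=\theta$ and $0$ otherwise. We conclude that
\begin{equation}\label{eq:eta}
\hat\eta/\eta=y_{\theta,0}+o(1).
\end{equation}

\emph{Step 4: the choice of parameters.} We claim that the parameters can be chosen so that
\begin{equation}\label{eq:system}
\hat\eta=\eta\quad\text{and}\quad\cH[\cE'-\tau]=0\qquad\text{for every }\theta\in T.
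\end{equation}
By Cauchy's estimates, $\cH[\cE']=\cT[\cE']+O(\delta P^C)$. Combine this with \eqref{eq:E1}, \eqref{eq:target}, and \eqref{eq:calE}, and substitute $\zeta=\pi x/P$. As $\delta=\beta^3$, we obtain
\[
-\frac{2v\pi^2}{\beta^2P^2}\,\cH[\cE'-\tau]=\sum_j(y_{\theta,j}-1)\,\cT[(x-j)^{-2}]+o(1)
\]
as polynomials in $x$. The coefficient of $x^r$ in $\cT[(x-j)^{-2}]$ is $(r+1)j^{-2-r}$, so these four cubics are linearly independent. In view of \eqref{eq:eta}, the system \eqref{eq:system} is therefore equivalent to $y_{\theta,j}=1+\Xi_{\theta,j}(y)$ for all $\theta$ and all five $j$, where $\Xi$ is continuous and uniformly $o(1)$. Brouwer's theorem gives a solution.

For this solution, put $\zeta=\sgn(\kappa)\sqrt{\kappa^2+\eta^2}$. Then $\rmd\zeta/\rmd\kappa=\tilde v/\tau(\zeta)$, and \eqref{eq:normal} gives
\[
\tilde E'(\theta+\kappa)-\tilde v=\frac{\tilde v}{\tau(\zeta)}\big(\cE'(\zeta)-\tau(\zeta)\big).
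\]
The right side vanishes to second order at $\kappa^\pm$. So $\tilde E'(\theta^\pm)=\tilde v$ and $\tilde E''(\theta^\pm)=0$. At $\zeta^\pm$ we have $\cE'''=E'''(\theta)+O(\beta)$ and $\tau''=6b+O(\beta)=-3E'''(\theta)+O(\beta)$. Hence
\[
\tilde E'''(\theta^\pm)=\big((\tilde v/\tau)^3(\cE'''-\tau'')\big)(\zeta^\pm)=4E'''(\theta)+O(\beta).\qedhere
\]
\end{proof}

Next we show that the contributions of the points of $T$ add up at some time that is not too large. A positivity argument removes the need to analyze the rest of the spectrum.

\begin{lemma}\label{lem:add}
Take a configuration with $p$ large, and let $J=\max_T|E'''|$. There is $t\in(0,P^5]$ with
\[
t^{1/3}\|e^{-\iop tH_V}\|_{1\to\infty}\gtrsim\#T\cdot J^{-1/3}.
\]
\end{lemma}

\begin{proof}
Let $K$ be the maximum of the left side over $0\le t\le P^5$, and let $m=\#T$. Put $\omega(k)=p(k-E(k)/v)$. For $q\in\bbZ$ and $t=pq/v$, the Floquet decomposition gives
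\[
\nu(q):=\frac1{2\pi}\int_{-\pi}^\pi e^{\iop q\omega(k)}\rmd k=\frac1p\sum_{n=1}^p\langle e^{-\iop tH_V}\delta_n,\delta_{n+pq}\rangle .
\]
Fix a power of two $R_0\in[P^4,2P^4)$. Then $|\nu(q)|\lesssim K(p|q|)^{-1/3}$ for $0<|q|\le R_0$.

Partition $(\bbR/2\pi\bbZ)^T$ into $7^m$ cubes of side $2\pi/7$. Call $S\subset\bbZ$ \emph{aligned} if the vectors $(q\omega(\theta))_{\theta\in T}$, $q\in S$, lie in a single cube. Let $R\,d(R)$ be the largest size of an aligned subset of $R$ consecutive integers, so that $7^{-m}\le d(R)\le1$. Among the powers of two $R\le R_0$, choose one that maximizes $R^{1/2}d(R)$, and let $S$ realize $d(R)$. Then $R\ge49^{-m}R_0\ge P^3$. Also, for each $q\in S$, summing over powers of two $R'$,
\begin{equation}\label{eq:pairs}
\sum_{q'\in S\setminus\{q\}}|q-q'|^{-1/3}\lesssim\sum_{R'\le R}(R')^{2/3}d(R')\lesssim R^{2/3}d(R)=\#S\cdot R^{-1/3}.
\end{equation}

Put $r=(pJR)^{-1/3}\le1/P$. If $|k-\theta|\le r$ for some $\theta\in T$, then (C3) gives $|\omega(k)-\omega(\theta)|\le1/(3R)$. So the phases $q\omega(k)$, $q\in S$, lie in an arc of length $4/3$, and $|\sum_{q\in S}e^{\iop q\omega(k)}|\ge\#S/2$. These $m$ intervals are disjoint. Hence, by \eqref{eq:pairs},
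\[
\frac{mr}{4\pi}(\#S)^2\le\frac1{2\pi}\int_{-\pi}^\pi\Big|\sum_{q\in S}e^{\iop q\omega(k)}\Big|^2\rmd k=\sum_{q,q'\in S}\nu(q-q')\le\#S+CK(pR)^{-1/3}(\#S)^2 .
\]
Since $1/\#S\le7^m/R=o(r)$, we conclude that $K\gtrsim mJ^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Start with $V_0(n)=(-1)^n\lambda$, where $\lambda\in[\frac14,\frac12]$. On $(-\frac\pi2,0)$ we have $E(k)=(4\cos^2k+\lambda^2)^{1/2}$, and so
\[
(E')^2=4+2\lambda^2-E^2-\lambda^2(4+\lambda^2)E^{-2}.
\]
Thus $E'$ attains its maximum $v_0=\sqrt{4+\lambda^2}-\lambda\in[\frac32,2]$ at the point $\theta$ with $4\cos^2\theta=\lambda v_0$, and $E'''(\theta)=-4v_0$. As $\lambda$ varies, $\theta$ sweeps out an interval. So for any large even $p_0$, we can choose $\lambda$ to obtain a configuration with period $p_0$, $\varrho_0=e^{-p_0}$, and $T_0=\{\theta\}$.

Apply Proposition~\ref{prop:double} repeatedly, with any choice of $\beta_n\le e^{-P_n^2}$. Since $P_{n+1}\ge1/\beta_n$, the $\beta_n$ decay so fast that $\|V_n\|_\infty\le1$ and $1\le v_n\le3$ persist. We obtain configurations with
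\[
p_{n+1}=2P_n,\qquad\#T_n=2^n,\qquad\max_{T_n}|E_{V_n}'''|\lesssim4^n .
\]
The $V_n$ converge uniformly to some $V$, and $\|V-V_n\|_\infty\le2\beta_n^{1/2}\le2e^{-p_{n+1}^2/8}$. In particular, $H_V$ is in (PT).

Lemma~\ref{lem:add} provides times $t_n\le P_n^5$ with $t_n^{1/3}\|e^{-\iop t_nH_{V_n}}\|_{1\to\infty}\gtrsim2^n4^{-n/3}$. By Duhamel's formula, replacing $V_n$ by $V$ changes the left side by at most $2t_n^{4/3}\beta_n^{1/2}$, which tends to zero. So for large $n$,
\begin{equation}\label{eq:final}
t_n^{1/3}\|e^{-\iop t_nH_V}\|_{1\to\infty}\gtrsim2^{n/3}.
\end{equation}
This forces $t_n\to\infty$, and \eqref{eq:free} fails. Choosing $\beta_n$ so that also $2\beta_n^{1/2}\le\varphi(2P_n)$ proves the second assertion of the theorem.

For the first, take $\beta_n=e^{-P_n^2}$. Then $P_{n+1}\le\exp(P_n^5)$, so $P_{n+1}^6\le\exp(P_n^6)$. Hence $\log^*\langle t_n\rangle\le\log^*(P_n^6)\le n+O(1)$. Thus $\Lambda(t_n)\lesssim2^{n/3}$, and \eqref{eq:final} gives the result.
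\end{proof}

\appendix
\section{Van der Corput Estimates}

We used the following classical bounds; see \cite[Chapter~VIII, \S1.2]{Stein}.

\begin{lemma}\label{lem:vdC}
Let $\phi$ be smooth and real, and let $A$ be $C^1$, on a compact interval $B$. Suppose $|\phi^{(r)}|\ge\lambda>0$ on $B$ for some $r\in\{1,2,3\}$. If $r=1$, suppose also that $\phi'$ is monotone. Then, with an absolute constant $C$,
\[
\Big|\int_Be^{\iop\phi}A\,\rmd x\Big|\le C\lambda^{-1/r}\Big(\sup_B|A|+\int_B|A'|\,\rmd x\Big).
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{Avila} A.~Avila, Global theory of one-frequency Schr\"odinger operators, \emph{Acta Math.} 215 (2015), 1--54.

\bibitem{BZ} D.~Bambusi and Z.~Zhao, Dispersive estimate for quasi-periodic Schr\"odinger operators on 1-$d$ lattices, \emph{Adv. Math.} 366 (2020), 107071.

\bibitem{BDFY} A.~Black, D.~Damanik, J.~Fillman, and G.~Young, Dispersive estimates for limit-periodic Schr\"odinger operators, arXiv:2611.31497.

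\bibitem{Craig} W.~Craig, The trace formula for Schr\"odinger operators on the line, \emph{Comm. Math. Phys.} 126 (1989), 379--407.

\bibitem{DFY} D.~Damanik, J.~Fillman, and G.~Young, Optimal dispersion for discrete periodic Schr\"odinger operators, arXiv:2505.14475.

\bibitem{Egorova} I.~Egorova, Spectral analysis of Jacobi limit-periodic matrices, \emph{Dokl. Akad. Nauk Ukrain. SSR Ser. A} (1987), no.~3, 7--9.

\bibitem{Eliasson} L.~H.~Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation, \emph{Comm. Math. Phys.} 146 (1992), 447--482.

\bibitem{Solis} M.~Gomez Solis, A note on the a.c.\ spectrum of limit-periodic Jacobi matrices, arXiv:2610.19416.

\bibitem{HA} S.~Hadj Amor, H\"older continuity of the rotation number for quasi-periodic co-cycles in $SL(2,\bbR)$, \emph{Comm. Math. Phys.} 287 (2009), 565--588.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1995.

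\bibitem{LYZZ} M.~Leguil, J.~You, Z.~Zhao, and Q.~Zhou, Asymptotics of spectral gaps of quasi-periodic Schr\"odinger operators, arXiv:1712.04700.

\bibitem{MZ} Y.~Mi and Z.~Zhao, Dispersive estimates for periodic discrete one-dimensional Schr\"odinger operators, \emph{Proc. Amer. Math. Soc.} 150 (2022), 267--277.

\bibitem{PT} L.~A.~Pastur and V.~A.~Tkachenko, On the spectral theory of the one-dimensional Schr\"odinger operator with limit-periodic potential, \emph{Soviet Math. Dokl.} 30 (1984), 773--776.

\bibitem{Remling} C.~Remling, The absolutely continuous spectrum of Jacobi matrices, \emph{Ann. of Math.} 174 (2011), 125--171.

\bibitem{SKW} A.~Sagiv, R.~Kassem, and M.~I.~Weinstein, Dispersive decay estimates for periodic Jacobi operators on the half-line, arXiv:2505.14498.

\bibitem{SY} M.~Sodin and P.~Yuditskii, Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions, \emph{J. Geom. Anal.} 7 (1997), 387--435.

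\bibitem{SK} A.~Stefanov and P.~G.~Kevrekidis, Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations, \emph{Nonlinearity} 18 (2005), 1841--1857.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, Princeton, 1993.

\bibitem{WZ} Z.~Wang and Q.~Zhou, Square-root profiles and sharp Fourier decay of quasiperiodic spectral measures, arXiv:2610.18259.

\end{thebibliography}

\end{document}
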